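\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sous}{\backslash}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[The hybrid conjecture and points of minimal defect]{The hybrid conjecture, the Zilber-Pink conjecture and points of minimal defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of the theorem of Richard and Yafaev that the Zilber-Pink conjecture implies their hybrid conjecture, which in turn implies the Zilber-Pink conjecture for hypersurfaces of weakly special subvarieties. The argument shows that the last two statements are equivalent. It rests on a description of hybrid Hecke orbits by the points of minimal defect on weakly special subvarieties.
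\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Andr\'e-Oort and Andr\'e-Pink-Zannier conjectures describe the Zariski closure of a set of points in a Shimura variety: special points in the first case, points of one generalised Hecke orbit in the second. Richard and Yafaev~\cite{RY} united them in a \emph{hybrid conjecture}, which they have since proved for Shimura varieties of abelian type~\cite{RY2}. The main theorem of~\cite{RY} is the pair of implications
\[
\text{Zilber-Pink}\ \Longrightarrow\ \text{hybrid}\ \Longrightarrow\
\begin{array}{c}\text{Zilber-Pink for hypersurfaces}\\ \text{of weakly special subvarieties.}\end{array}
\]

We derive both implications from one formula. Let $\cl{V}$ be the smallest special subvariety containing~$V$. Then every weakly special subvariety~$W$ satisfies
\begin{equation}\label{eq:min}
\dim\cl{W}-\dim W=\min_{w\in W}\dim\cl{w}.
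\end{equation}
The points where the minimum is attained are dense in~$W$, and they form the intersection of~$W$ with a hybrid Hecke orbit. Once this is known, each implication is a comparison of dimensions. As in~\cite{RY}, all Shimura varieties are pure, and they are otherwise arbitrary.

\subsection*{Contents of the article}
In \S\ref{sec:prelim} we list the standard facts that we use, and in \S\ref{sec:conj} we state the two conjectures. Formula~\eqref{eq:min} and its link with hybrid orbits are proved in \S\ref{sec:min}.

In \S\ref{sec:main} we prove Theorem~\ref{thm:main}: the hybrid conjecture is \emph{equivalent} to the Zilber-Pink conjecture for hypersurfaces of weakly special subvarieties. This contains both implications above.

In \S\ref{sec:earlier}, which is not needed for Theorem~\ref{thm:main}, we compare the proof with earlier work, notably that of Pink, Orr, and Barroero and Dill. We also recover the comparison of atypical intersections made in~\cite{RY} for a fixed subvariety.

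\section{Special and weakly special subvarieties}\label{sec:prelim}

Everything in this section is standard; see~\cite{Deligne,Milne,Moonen}. Subvarieties are closed and irreducible, and dimensions are complex. Algebraic groups and their homomorphisms are defined over~$\Q$ unless the notation says otherwise.

Let $(G,X)$ be a Shimura datum and $X^+$ a connected component of~$X$. An \emph{arithmetic variety} is a quotient $S=\Gamma\sous X^+$ by a torsion-free arithmetic subgroup $\Gamma\leq G(\Q)$ stabilising~$X^+$. We write $\pi:X^+\to S$ for the quotient map.

A point $y\in X$ is a homomorphism from the Deligne torus to~$G_\R$. Its \emph{Mumford-Tate group} $M_y$ is the smallest $\Q$-subgroup of~$G$ through which it factors. This group is connected and reductive, and $(M_y,M_y(\R)\cdot y)$ is a Shimura subdatum. Put
\[
D_y:=M_y(\R)^+\cdot y,\qquad d(y):=\dim D_y.
\]
The point $y$ is \emph{special} if $M_y$ is a torus, in which case $d(y)=0$. It is \emph{Hodge generic} if $D_y$ is a component of~$X$, in which case $M_y$ maps onto~$G^\ad$.

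\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For a morphism $f$ of Shimura data, $M_{f(y)}=f(M_y)$ and $D_{f(y)}=f(D_y)$. If $\ker f$ is central, then $d(f(y))=d(y)$. In particular $d$ is unchanged on passing to a subdatum or to the adjoint datum, and $d$ descends to a function on~$S$.

\item\label{P2} The $D_y$ form a countable family of closed complex submanifolds of~$X$. The special points are dense in~$X$.

\item\label{P3} Let $(H,X_H)$ be a subdatum with a component $X_H^+\subseteq X^+$, and let $\Gamma_H$ be the stabiliser of $X_H^+$ in $\Gamma\cap H(\Q)$. Then $\Gamma_H\sous X_H^+\to S$ is a finite morphism of algebraic varieties. The \emph{special} subvarieties of~$S$ are the images of these morphisms.

\item\label{P4} The \emph{weakly special} subvarieties of~$S$ are the totally geodesic ones. By \cite[Th.~4.3]{Moonen} they are the sets
\begin{equation}\label{eq:pres}
W=\pi(F),\qquad F=\{x_1\}\times X_2^+\subseteq X_1^+\times X_2^+=X_H^+,
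\end{equation}
where $X_H^+$ is as in~\ref{P3}, $(H^\ad,X_H^\ad)=(H_1,X_1)\times(H_2,X_2)$ and $x_1\in X_1^+$. Special subvarieties are weakly special.

\item\label{P5} The irreducible components of an intersection of special (resp.\ weakly special) subvarieties are special (resp.\ weakly special).
\end{enumerate}

In~\eqref{eq:pres} we may replace $H$ by the neutral component of the inverse image of $M_{x_1}\times H_2$. This changes $H_1$ into $M_{x_1}^\ad$ and $X_1^+$ into~$D_{x_1}$, and leaves $F$ as it is. \emph{We therefore always take $x_1$ Hodge generic in~$X_1$.}

By~\ref{P5}, a subvariety $V\subseteq S$ lies in a smallest weakly special subvariety, and in a smallest special subvariety~$\cl{V}$. Its \emph{defect} is
\[
\delta(V):=\dim\cl{V}-\dim V.
\]
For a point $w=\pi(y)$ we have $\cl{w}=\pi(D_y)$, so the defect of $w$ is~$d(w)$.

\section{The Zilber-Pink conjecture and the hybrid conjecture}\label{sec:conj}

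For subvarieties $V,Z\subseteq S$, we call an irreducible component $C$ of $V\cap Z$ \emph{atypical in~$S$} if
\[
\dim C>\dim V+\dim Z-\dim S.
\]

\begin{conjecture}[Zilber-Pink conjecture]\label{conj:ZP}
Let $V\subsetneq S$ be a subvariety of an arithmetic variety. There are finitely many proper special subvarieties of~$S$ whose union contains the atypical components of $V\cap Z$ for all special $Z\subseteq S$.
\end{conjecture}

This is \cite[Conj.~4.5]{RY}. It is phrased there with a sequence of atypical components, which makes no difference since there are countably many of them.

\begin{definition}[{\cite[Def.~6]{RY}}]
Let $(M,X_M)$ be any Shimura datum and let $x\in X_M$ be Hodge generic. Write $x^\ad$ for the composite of $x$ with $M\to M^\ad$ and, for $y\in X$, write $y^\ad$ for the composite of $y$ with $M_y\to M_y^\ad$. The \emph{hybrid Hecke orbits} of $x$ in $X$ and in $S$ are
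\begin{align*}
\Sigma_X(x)&:=\{y\in X\mid \phi\circ x^\ad=y^\ad\text{ for some }\phi:M^\ad\to M_y^\ad\},\\
\Sigma_S(x)&:=\pi(\Sigma_X(x)\cap X^+).
\end{align*}
\end{definition}

\begin{conjecture}[{Hybrid conjecture, \cite[Conj.~5.2]{RY}}]\label{conj:hybrid}
For every such~$x$ and every subvariety $V$ of an arithmetic variety~$S$, the Zariski closure of $V\cap\Sigma_S(x)$ is a finite union of weakly special subvarieties.
\end{conjecture}

\section{Hybrid Hecke orbits and points of minimal defect}\label{sec:min}

We first express membership of a hybrid orbit by an equality of dimensions. We write $d(x,y)$ for the value of $d$ at the point $(x,y)$ of the product datum.

\begin{lemma}\label{lem:orbit}
Let $x\in X_M$ be Hodge generic and let $y\in X$. Then $d(x,y)\geq d(x)$, with equality if and only if $y\in\Sigma_X(x)$. In particular $\Sigma_X(x)$ is stable under~$\Gamma$.
\end{lemma}

\begin{proof}
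Let $L\leq M^\ad\times M_y^\ad$ be the Mumford-Tate group of $(x^\ad,y^\ad)$. It maps onto both factors, so its centre is trivial and it is the direct product of its $\Q$-simple factors. Hence $L\simeq M^\ad\times N$, where $N$ is the kernel of $L\to M^\ad$. Let $n$ be the $N$-component of $(x^\ad,y^\ad)$. By~\ref{P1},
\[
d(x,y)=d(x^\ad,y^\ad)=d(x)+\dim\bigl(N(\R)^+\cdot n\bigr).
\]
The last term vanishes exactly when $n$ is central in the adjoint group~$N$, that is, trivial. Since $N$ is the Mumford-Tate group of~$n$, this means $N=1$.

If $N=1$, then $L$ is the graph of a homomorphism $\phi$, and $\phi\circ x^\ad=y^\ad$. Conversely, the graph of any $\phi$ with $\phi\circ x^\ad=y^\ad$ contains~$L$, which forces $N=1$.
\end{proof}

For a weakly special subvariety $W\subseteq S$, let $W_{\min}$ be the set of points of~$W$ at which $d|_W$ takes its smallest value.

\begin{proposition}\label{prop:min}
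Let $W\subseteq S$ be weakly special, presented as in~\eqref{eq:pres}.
\begin{enumerate}
\item\label{min1} We have $\cl{W}=\pi(X_H^+)$ and $\delta(W)=\min_{w\in W}d(w)$.
\item\label{min2} The set $W_{\min}$ is dense in~$W$.
\item\label{min3} We have $W_{\min}=W\cap\Sigma_S(x_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $y=(x_1,y_2)\in F$, the set $D_y$ lies in $X_1^+\times D_{y_2}$ and projects onto~$X_1^+$, by~\ref{P1}. Thus
\[
\dim X_1\leq d(y)\leq\dim X_1+d(y_2).
\]
As special points $y_2$ are dense in~$X_2^+$, the minimum of $d$ on $W$ is $\dim X_1=d(x_1)$, and \eqref{min2} holds.

The connected manifold $F$ is covered by the $D_y$ with $y\in F$. By~\ref{P2} and Baire's theorem, one of these $D_y$ contains~$F$. The group $M_y(\R)^+$ preserves $D_y$ and permutes transitively the fibres of $X_H^+\to X_1^+$, one of which is~$F$. Hence $D_y=X_H^+$. So $\pi(X_H^+)=\cl{\pi(y)}\subseteq\cl{W}\subseteq\pi(X_H^+)$, and $\delta(W)=\dim X_1$. This proves~\eqref{min1}.

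Finally, the embedding $H\to H_1\times G$ sends any $y\in F$ to $(x_1,y)$, so $d(x_1,y)=d(y)$. By Lemma~\ref{lem:orbit}, $\pi(y)$ lies in $\Sigma_S(x_1)$ if and only if $d(y)=d(x_1)$. This is~\eqref{min3}.
\end{proof}

\section{Relation between the two conjectures}\label{sec:main}

A \emph{hypersurface} of $W$ is a subvariety of $W$ of codimension one.

\begin{theorem}\label{thm:main}
The following statements, each taken over all arithmetic varieties, are equivalent.
\begin{enumerate}
\item\label{main1} The hybrid conjecture.
\item\label{main2} The Zilber-Pink conjecture for hypersurfaces of weakly special subvarieties.
\end{enumerate}
In particular, the Zilber-Pink conjecture implies the hybrid conjecture.
\end{theorem}

\begin{proof}[Proof of the implication \eqref{main1}$\Rightarrow$\eqref{main2}]
Let $V$ be a hypersurface of a weakly special subvariety $W\subseteq S$, and put $m=\delta(W)$. If $\cl{W}\neq S$ there is nothing to prove. Otherwise $\codim_S V=m+1$.

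Let $Y_1,\ldots,Y_k$ be the irreducible components of the Zariski closure of $V\cap W_{\min}$. They are weakly special, by Proposition~\ref{prop:min}\eqref{min3} and the hybrid conjecture. Each contains a point where $d=m$, so $\delta(Y_i)\leq m$ by Proposition~\ref{prop:min}\eqref{min1}. Therefore
\[
\dim\cl{Y_i}\leq\dim V+m<\dim S.
\]

Now let $Z$ be special and let $C$ be an atypical component of $V\cap Z$, so that $\dim Z-\dim C\leq m$. Let $Y$ be an irreducible component of $W\cap Z$ containing~$C$. It is weakly special and $d\geq m$ on it, so Proposition~\ref{prop:min}\eqref{min1} gives
\[
m\leq\delta(Y)\leq\dim Z-\dim Y\leq\dim Z-\dim C\leq m.
\]
Hence $C=Y$ and $Y_{\min}\subseteq V\cap W_{\min}$. Since $Y_{\min}$ is dense in~$Y$, we conclude that $C\subseteq\cl{Y_1}\cup\ldots\cup\cl{Y_k}$.
\end{proof}

\begin{proof}[Proof of the implication \eqref{main2}$\Rightarrow$\eqref{main1}]
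Passing to the components of the Zariski closure in Conjecture~\ref{conj:hybrid}, we must show that a subvariety $V\subseteq S$ in which $V\cap\Sigma_S(x)$ is Zariski dense is weakly special.

Choose an arithmetic variety $S_M=\Gamma_M\sous X_M^+$ with $x\in X_M^+$. Let $s\in S_M$ be the image of~$x$, and put $m=d(x)=\dim S_M$. We identify $S$ with the weakly special subvariety $\{s\}\times S$ of $S_M\times S$, and we compute $d$, $\delta$ and $\cl{\,\cdot\,}$ in this product. A subvariety of $S$ is totally geodesic in $S$ if and only if it is so in the product. Lemma~\ref{lem:orbit} now reads:
\begin{equation}\label{eq:slice}
d\geq m\text{ on }S,\text{ with equality exactly on }\Sigma_S(x).
\end{equation}
Let $W\subseteq S$ be the smallest weakly special subvariety containing~$V$. Then $\delta(W)\geq m$ by Proposition~\ref{prop:min}\eqref{min1}, and $\cl{V}=\cl{W}$ because $\cl{V}$ is weakly special.

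Suppose that $V\neq W$. Present $W\subseteq S_M\times S$ as in~\eqref{eq:pres}. We obtain a finite surjection $\iota:S'=\Gamma_H\sous X_H^+\to\cl{W}$. The image $W'$ of $F$ in~$S'$ is weakly special of codimension~$\delta(W)$, and $\iota(W')=W$. Cover the proper closed subset $W'\cap\iota^{-1}(V)$ of $W'$ by finitely many hypersurfaces $V_j$ of~$W'$.

Every point of $V\cap\Sigma_S(x)$ is the image of a point $w$ of some~$V_j$, and
\[
\dim\cl{w}=m<\delta(W)+1=\codim_{S'}V_j .
\]
So $w$ lies on a component of $V_j\cap\cl{w}$ which is atypical in~$S'$. By~\eqref{main2}, applied to each~$V_j$, all these points $w$ lie in finitely many proper special subvarieties of~$S'$. Their images under $\iota$ are special, of dimension less than $\dim\cl{W}$, and by density one of them contains~$V$. This contradicts $\cl{V}=\cl{W}$.
\end{proof}

\section{Relation to earlier work}\label{sec:earlier}

\subsection*{The work of Pink, Orr, and Barroero and Dill}
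The passage from $V$ to $\{s\}\times V$ is due to Pink \cite[Th.~3.3]{Pink}, who used it for generalised Hecke orbits. Orr \cite[\S2]{Orr} adapted it to isogeny classes, noting that $d(x,y)=d(x)$ when $x$ and $y$ are isogenous. Lemma~\ref{lem:orbit} says that this equality characterises the hybrid orbit.

Barroero and Dill give a closely related characterisation of their $\Sigma$-orbits in an axiomatic setting \cite[Lem.~3.7]{BD}. After developing a theory of $\Sigma$-special subvarieties, they deduce Mordell-Lang statements for these orbits from Zilber-Pink \cite[\S7]{BD}. To identify $\Sigma$-orbits with hybrid orbits they appeal to \cite[Th.~7.1]{RY}.

Formula~\eqref{eq:min} shows that $\delta(Y)\geq\delta(W)$ for weakly special $Y\subseteq W$. This inequality is a form of the defect condition of Habegger and Pila \cite[Def.~4.2]{HP}, proved for Shimura varieties by Daw and Ren \cite[Prop.~4.4]{DR}.

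\subsection*{The work of Richard and Yafaev}
The proof in~\cite{RY} first shows that special subvarieties meet a Hodge generic weakly special subvariety typically (Th.~6.1 and Cor.~6.1 there). It then describes the components of these intersections, building a subdatum from a centraliser and the torus of a special point (Th.~7.1). Finally it transfers atypical components to an intermediate conjecture (Th.~7.2, Cor.~7.3 and Conj.~7.4). It also uses a density lemma of Aslanyan and Daw \cite[\S3]{AD}.

We have kept the idea that special points supply points of the hybrid orbit, but none of these steps is needed for Theorem~\ref{thm:main}. Their outcome can be read off from Proposition~\ref{prop:min}, as follows.

As in \S\ref{sec:main}, identify $S$ with $\{s\}\times S\subseteq S_M\times S$. Let $WS(x)$ be the set of weakly special subvarieties of $S$ which meet~$\Sigma_S(x)$. By~\eqref{eq:slice} and Proposition~\ref{prop:min}, a weakly special $Y\subseteq S$ has $\delta(Y)\geq m$, with equality exactly when $Y\in WS(x)$, and then $Y\cap\Sigma_S(x)$ is dense in~$Y$. So the hybrid conjecture for $V$ and $x$ says that $V$ contains only finitely many maximal members of~$WS(x)$.

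\begin{proposition}\label{prop:fixed}
Let $V\subsetneq S$ be a subvariety, and let $Z$ range over the special subvarieties of $S_M\times S$.
\begin{enumerate}
\item\label{fix1} The members of $WS(x)$ are the irreducible components of the sets $Z\cap S$. Every component of $Z\cap S$ has dimension $\dim Z-m$.
\item\label{fix2} The components of the $V\cap Z$ which are atypical in $S_M\times S$ have the same union as the components of the $V\cap Y$, for $Y\in WS(x)$, which are atypical in~$S$.
\item\label{fix3} Both families in~\eqref{fix2} include all members of $WS(x)$ contained in~$V$. If $V$ is a hypersurface of~$S$, they include nothing else.
\end{enumerate}
\end{proposition}

\begin{proof}
A component $Y$ of $Z\cap S$ is weakly special. It is a component of a fibre of $Z\to S_M$, so $m\leq\delta(Y)\leq\dim Z-\dim Y\leq m$. Conversely, if $Y\in WS(x)$, then the components of $\cl{Y}\cap S$ have dimension $\dim\cl{Y}-m=\dim Y$, so $Y$ is one of them. This proves~\eqref{fix1}.

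For a component $Y$ of $Z\cap S$ we thus have
\[
\dim V+\dim Z-\dim(S_M\times S)=\dim V+\dim Y-\dim S.
\]
Each union in~\eqref{fix2} is the union, over all such pairs $(Z,Y)$, of the subvarieties $C\subseteq V\cap Y$ whose dimension exceeds this number. If $Y\subseteq V$, then $C=Y$ qualifies. If $V$ is a hypersurface, the number is $\dim Y-1$, which forces $C=Y$.
\end{proof}

\subsubsection*{Remarks}
\begin{enumerate}
\item In Proposition~\ref{prop:fixed}\eqref{fix1}, $Z$ is proper in $S_M\times S$ exactly when the components of $Z\cap S$ are proper in~$S$. Hence Conjecture~\ref{conj:ZP} for $\{s\}\times V$ holds if and only if the union in Proposition~\ref{prop:fixed}\eqref{fix2} lies in finitely many members of $WS(x)$ other than~$S$. The latter is \cite[Conj.~7.4]{RY}.

\item Let $C\subseteq S$ be a subvariety and let $Y$ be the smallest weakly special subvariety containing it. Then $\delta(C)=\delta(Y)+\codim_Y C$, and so
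\[
\delta(C)\leq m\iff C\in WS(x).
\]
Pink's form of the conjecture \cite[Conj.~1.1]{Pink} says that a subvariety with a Zariski dense set of points of defect at most $m$ has defect at most~$m$. By~\eqref{eq:slice}, it gives the hybrid conjecture at once.

\item At the end of \cite[\S7]{RY} the implications are worded for one $V$ at a time. When the hypothesis is Conjecture~\ref{conj:ZP}, they have to be read with $V$ varying, since that conjecture says nothing about a $V$ lying in a proper special subvariety. For a single $V$ one uses the finiteness forms of Zilber-Pink. If $V$ is a hypersurface, Proposition~\ref{prop:fixed}\eqref{fix3} shows that the hybrid conjecture holds for $V$ and $x$ if and only if $\{s\}\times V$ has finitely many maximal atypical components. For any~$V$, the previous remark shows that a maximal member of $WS(x)$ in $V$ is \emph{optimal} in the sense of~\cite{HP}: every larger subvariety of $V$ has larger defect. So the hybrid conjecture holds for $V$ and $x$ as soon as $\{s\}\times V$ has finitely many optimal subvarieties.
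\end{enumerate}

\end{document}
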